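\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\SLE}{\text{SLE}}

\begin{document}

\title{A short proof of Fomin's identity for $\SLE_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kozdron and Lawler that expresses the
non-intersection probability of a chordal $\SLE_2$ and a Brownian excursion as a
normalized determinant of excursion Poisson kernels. We show that the Poisson kernel of
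the slit domain has the same drift as an explicit smaller process, and that this process
tends to zero because a three-dimensional Bessel process is transient. No hypergeometric
equation has to be solved, and no boundary values or limits of cross-ratios have to be
found. The same calculation yields the identity for any number of paths.
\end{abstract}

\section{Introduction}

Many probabilities associated with the Schramm-Loewner evolution
($\SLE$)~\cite{schramm} are given by hypergeometric functions. When $\kappa=2$, the value
that describes loop-erased random walk~\cite{LSWlerw}, the answers are often much simpler.
On the lattice this is explained by Fomin's identity~\cite{fomin}, which writes a
non-intersection probability for loop-erased walks as a determinant of hitting
probabilities. The scaling limit of the determinant was found in~\cite{KL}.

Kozdron and Lawler~\cite[Theorem~5.2]{config} proved the two-path identity directly in the
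continuum. If $\gamma$ is an $\SLE_2$ from $0$ to $\infty$ in the upper half plane $\Half$,
and $\beta$ is an independent Brownian excursion from $x$ to $y$ with $0<x<y$, then their
result is that
\begin{equation}\label{answer}
 \Prob\{\,\gamma \cap \beta = \emptyset\,\} = 1-\left(1-\frac xy\right)^2,
\end{equation}
and that this is the normalized determinant of the excursion hitting matrix. Our purpose is
to give a simpler proof of this theorem. We know of two earlier ways to
obtain~(\ref{answer}) without returning to the lattice.

\begin{itemize}
\item \textbf{Solving for the probability.} In~\cite{config} the probability is treated as
an unknown function of $x/y$. It\^o's formula leads to a second-order equation, which is
transformed into the hypergeometric equation, and the solution is selected by its limits at
$0$ and $1$. This requires the unknown function to be smooth and its two limits to be
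known. An expanded account is in~\cite{kozdron}, and~\cite{ising} extends the calculation
to $\kappa \le 4$.

\item \textbf{Verifying a candidate.} One can start from an explicit local martingale and
identify its terminal value. The closest work to ours is~\cite[Section~3.3]{wu}, where this
is done for a family of hypergeometric local martingales. Each is a power of a Poisson
kernel multiplied by a function of a cross-ratio, and the terminal value comes from the
fact that the cross-ratio tends to $1$ along the path.
\end{itemize}

The martingale that we use is not new. It is the $\kappa=2$ case of those
in~\cite{config} and~\cite{wu}. The null-vector equations satisfied by Fomin's determinants
are studied in~\cite{dubedat} and~\cite[Theorem~4.1]{KKP}, and Hadamard's variational
formula is used to obtain determinantal martingales for $\SLE_2$ in~\cite{BBC}. What we do
differently is to treat the martingale as a difference $J_t-K_t$ rather than as a product.
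Here $J_t$ is the kernel whose expectation we want, and $K_t$ is a correction. Their drifts
are visibly equal, and two immediate bounds, $K_t \le J_t$ and $K_t \le Y_t^{-2}$ with
$Y_t$ a three-dimensional Bessel process, finish the proof. In particular, we never need to
know what the cross-ratio does as $t \to \infty$.

Section~\ref{prelimsec} fixes the notation and recalls the standard facts that we use, all
of which also enter the original argument. The proof is in Section~\ref{twosec}.
Section~\ref{multsec}, which is not needed for the theorem of~\cite{config}, extends it to
$n$ paths. The method is particular to $\kappa=2$, and we do not reprove the partition
function formula of~\cite{config} for other values of $\kappa$.

\section{Preliminaries}\label{prelimsec}

\subsection{$\SLE_2$}

Let $B_t$ be a standard one-dimensional Brownian motion, and let $g_t$ solve
\begin{equation}\label{loewner}
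 \dot g_t(z) = \frac{1}{g_t(z)+B_t}, \;\;\;\; g_0(z)=z.
\end{equation}
With probability one~\cite{RS}, there is a simple curve $\gamma$ with $\gamma(0)=0$,
$\gamma(0,\infty) \subset \Half$, and $\gamma(t) \to \infty$, such that $g_t$ maps
$\Half_t = \Half \setminus \gamma(0,t]$ conformally onto $\Half$. This curve is $\SLE_2$ in
$\Half$ from $0$ to $\infty$. In other domains, $\SLE_2$ is defined by conformal mapping.

For $0<x<y$, put $X_t = g_t(x)+B_t$ and $Y_t = g_t(y)+B_t$. By~(\ref{loewner}),
\begin{equation}\label{bessel}
 dX_t = \frac{dt}{X_t} + dB_t, \;\;\;\;\; dY_t = \frac{dt}{Y_t} + dB_t.
\end{equation}
Each of these processes is a three-dimensional Bessel process, that is, it has the law of
the modulus of a Brownian motion in $\mathbb{R}^3$. It therefore stays positive and tends
to infinity. Differentiating~(\ref{loewner}) in $z$, and subtracting the two equations
in~(\ref{bessel}), we get
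\begin{equation}\label{logs}
 \p_t \log g_t'(x) = -\frac{1}{X_t^2}, \;\;\;\;
 \p_t \log g_t'(y) = -\frac{1}{Y_t^2}, \;\;\;\;
 \p_t \log (Y_t-X_t) = -\frac{1}{X_tY_t}.
\end{equation}
In particular, $0<X_t<Y_t$, and both $g_t'(x)$ and $g_t'(y)$ lie in $(0,1]$.

\subsection{Brownian excursions and the hitting matrix}

The \emph{excursion Poisson kernel} of a simply connected domain $D$, at boundary points
near which $\p D$ is analytic, is determined by the covariance rule
\[ H_{\p D}(z,w) = |f'(z)|\,|f'(w)|\,H_{\p f(D)}(f(z),f(w)) \]
for conformal $f$, together with the formula $H_{\p D}(z,w) = \pi^{-1}|z-w|^{-2}$, which
holds when $D$ is $\Half$ or the unit disk $\Disk$; see~\cite{KL}. For
$\z=(z_1,\ldots,z_n)$ and $\w=(w_1,\ldots,w_n)$, the \emph{hitting matrix} is
$\mathbf{H}_{\p D}(\z,\w) = [H_{\p D}(z_j,w_k)]_{1 \le j,k \le n}$.

A \emph{Brownian excursion} in $\Half$ from $0$ to $\infty$ has a Brownian motion as its
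real part and an independent three-dimensional Bessel process as its imaginary part, both
started at $0$. Excursions in other domains, or between other points, are its conformal
images, which we parametrize by $[0,1]$.

We will use the restriction formula of Vir\'ag~\cite{virag}; see
also~\cite[Proposition~4.1]{restriction}. It states that if $D \subset \Half$ is a simply
connected domain with $\Half \setminus D$ bounded and bounded away from $0$, then the
excursion from $0$ to $\infty$ stays in $D$ with probability $\Phi'(0)$. Here
$\Phi:D \to \Half$ is the conformal transformation with $\Phi(0)=0$ and $\Phi(z) \sim z$ at
infinity. A M\"obius change of coordinates puts this in the following familiar form. If
$\beta$ is an excursion in $\Half$ from $x$ to $y$, and $D \subset \Half$ is a simply
connected domain that agrees with $\Half$ near $x$ and $y$, then
\begin{equation}\label{restrict}
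 \Prob\{\,\beta(0,1) \subset D\,\} = \frac{H_{\p D}(x,y)}{H_{\p \Half}(x,y)}
 = (y-x)^2\,\frac{g'(x)\,g'(y)}{(g(y)-g(x))^2},
\end{equation}
where $g:D \to \Half$ is any conformal transformation that is finite at $x$ and $y$.

\section{Fomin's identity for two paths}\label{twosec}

Fix $0<x<y$, and define
\[ J_t = J_t(x,y) = \frac{g_t'(x)\,g_t'(y)}{(Y_t-X_t)^2}, \;\;\;\;\;\;
   K_t = K_t(x,y) = \frac{g_t'(x)\,g_t'(y)}{Y_t^2}. \]

\begin{proposition}\label{MGprop}
The process $J_t-K_t$ is a bounded martingale, and $K_t$ is bounded and tends to $0$ with
probability one.
\end{proposition}

\begin{proof}
By~(\ref{logs}),
\[ dJ_t = -J_t \left(\frac{1}{X_t}-\frac{1}{Y_t}\right)^2 dt = -\frac{K_t}{X_t^2}\,dt. \]
It\^o's formula gives $d(Y_t^{-2}) = Y_t^{-4}\,dt - 2Y_t^{-3}\,dB_t$. In the product $K_t$,
this drift cancels the contribution of $g_t'(y)$ in~(\ref{logs}), which leaves
\[ dK_t = -\frac{K_t}{X_t^2}\,dt - \frac{2K_t}{Y_t}\,dB_t. \]
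Hence $J_t-K_t$ is a local martingale, with
\begin{equation}\label{dM}
 d(J_t-K_t) = \frac{2K_t}{Y_t}\,dB_t.
\end{equation}
Since $0<Y_t-X_t<Y_t$ and $J_t$ decreases, we have $0 \le K_t \le J_t \le J_0$, so it is a
bounded martingale. Finally, $K_t \le Y_t^{-2} \to 0$.
\end{proof}

\begin{theorem}[Kozdron and Lawler]\label{mainthm}
Let $0<x<y<\infty$. Suppose that $\gamma$ is an $\SLE_2$ in $\Half$ from $0$ to $\infty$,
and that $\beta$ is an independent Brownian excursion in $\Half$ from $x$ to $y$. Then, for
every conformal transformation $f:\Half \to \Disk$,
\begin{equation}\label{maineq}
 \Prob\{\,\gamma[0,\infty) \cap \beta[0,1] = \emptyset\,\}
 = \frac{\det \mathbf{H}_{\p \Disk}(f(\x),f(\y))}
        {H_{\p \Disk}(f(0),f(\infty))\,H_{\p \Disk}(f(x),f(y))},
\end{equation}
where $f(\x)=(f(0),f(x))$ and $f(\y)=(f(\infty),f(y))$. Both sides are equal to
$1-(1-x/y)^2$.
\end{theorem}

\begin{proof}
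Conditioning on $\gamma$, applying~(\ref{restrict}) with $D=\Half_t$, and then using
Proposition~\ref{MGprop}, we find
\[ \Prob\{\,\gamma[0,t] \cap \beta[0,1] = \emptyset\,\}
   = (y-x)^2\,\E[J_t] = (y-x)^2 \left(J_0-K_0+\E[K_t]\right). \]
Let $t \to \infty$. The events on the left decrease to the event in~(\ref{maineq}), and
$\E[K_t] \to 0$ by bounded convergence. As $J_0=(y-x)^{-2}$ and $K_0=y^{-2}$, the left side
of~(\ref{maineq}) equals $1-(1-x/y)^2$. The right side is
\[ 1-\left|\frac{(f(0)-f(\infty))\,(f(x)-f(y))}{(f(0)-f(y))\,(f(x)-f(\infty))}\right|^2
   = 1-\left(\frac{y-x}{y}\right)^2, \]
because the M\"obius transformation $f$ preserves cross-ratios.
\end{proof}

\begin{remark}
The choice of $K_t$ is suggested by the theorem itself. Up to normalization, the hitting
matrix of $\Half_t$ from $(\gamma(t),x)$ to $(\infty,y)$ is
\[ \begin{bmatrix} 1 & g_t'(y)/Y_t^2 \\ g_t'(x) & J_t \end{bmatrix}, \]
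if lengths at $\gamma(t)$ and $\infty$ are measured in the coordinate $g_t$. Its
determinant is $J_t-K_t$, and $K_t$ is the term that belongs to the crossed pairing.
\end{remark}

\section{Multiple paths}\label{multsec}

Let $D$ be a Jordan domain in the Riemann sphere, and let $z_1,\ldots,z_n,w_n,\ldots,w_1$
be distinct boundary points in counterclockwise order, near which $\p D$ is analytic. We
draw $n$ paths one after another, starting with $D_1=D$. Given the earlier paths, let
$\gamma^j$ be an $\SLE_2$ in $D_j$ from $z_j$ to $w_j$. If $j<n$, let $D_{j+1}$ be the
component of $D_j \setminus \gamma^j$ that has $z_{j+1}$ and $w_{j+1}$ on its boundary. For
$2 \le j \le n$, let $\beta^j$ be a Brownian excursion in $D$ from $z_j$ to $w_j$. We take
the excursions to be independent of each other and of $\gamma^1,\ldots,\gamma^n$.

\begin{theorem}\label{multthm}
With this notation,
\begin{equation}\label{multeq}
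 \Prob\{\,\gamma^{j-1} \cap \beta^j = \emptyset, \; j=2,\ldots,n\,\}
 = \frac{\det \mathbf{H}_{\p D}(\z,\w)}{\prod_{j=1}^n H_{\p D}(z_j,w_j)}.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The excursion $\beta^j$ avoids
$\gamma^{j-1}$ exactly when it stays in $D_j$. By~(\ref{restrict}) and conformal
invariance, the left side of~(\ref{multeq}) is therefore
\begin{equation}\label{product}
 \E\left[\,\prod_{j=2}^n \frac{H_{\p D_j}(z_j,w_j)}{H_{\p D}(z_j,w_j)}\right].
\end{equation}
Both sides of~(\ref{multeq}) are conformal invariants. We may thus take $D=\Half$, $z_1=0$,
$w_1=\infty$, and write the other points as $0<x_2<\cdots<x_n<y_n<\cdots<y_2$. Let $g_t$ be
the maps associated with $\gamma^1$, and set
\[ M_t = \left[J_t(x_j,y_k)-K_t(x_j,y_k)\right]_{2 \le j,k \le n}, \;\;\;\;\;
   C = \prod_{j=2}^n (y_j-x_j)^2. \]

Letting $w_1 \to \infty$ shows that the right side of~(\ref{multeq}) is $C$ times the
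determinant of the matrix whose first row is $(1,y_2^{-2},\ldots,y_n^{-2})$ and whose $j$th
row is $(1,(y_2-x_j)^{-2},\ldots,(y_n-x_j)^{-2})$ for $j \ge 2$. Subtracting the first row
from the others, we see that it equals $C \det M_0$.

By~(\ref{restrict}), $(y_k-x_j)^2 J_t(x_j,y_k)$ is the conditional probability, given
$\gamma^1$, that an excursion from $x_j$ to $y_k$ avoids $\gamma^1[0,t]$. This decreases to
the conditional probability that the excursion stays in $D_2$. Since $K_t(x_j,y_k) \to 0$,
it follows that
\[ M_t \to M_\infty = \left[\pi H_{\p D_2}(x_j,y_k)\right]_{2 \le j,k \le n}. \]
Conditioning on $\gamma^1$ and applying the inductive hypothesis in $D_2$ now shows
that~(\ref{product}) equals $C\,\E[\det M_\infty]$.

It remains to prove that $\E[\det M_\infty] = \det M_0$. By~(\ref{dM}), we have
$dM_t = A_t\,dB_t$, where the $(j,k)$ entry of $A_t$ is
\[ 2\,g_t'(x_j) \cdot \frac{g_t'(y_k)}{(g_t(y_k)+B_t)^3}. \]
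The matrix $A_t$ has rank one, so $s \mapsto \det(M_t+sA_t)$ is affine, and the
second-order term in It\^o's formula for $\det M_t$ vanishes. The entries of $M_t$ are
bounded by Proposition~\ref{MGprop}. Hence $\det M_t$ is a bounded martingale, which
completes the proof.
\end{proof}

\begin{remark}
By the cascade relation of~\cite{config}, the expectation~(\ref{product}) is the partition
function denoted there by $\tilde H_{D,1,n}(\z,\w)$. Its determinantal form is stated
in~\cite{config} as a consequence of the discrete identity; see also~\cite{dubedat}.
Theorem~\ref{multthm} recovers it from the calculation in Proposition~\ref{MGprop}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBC}
M.~Bauer, D.~Bernard, and L.~Cantini.
Off-critical SLE(2) and SLE(4): a field theory approach.
\emph{J. Stat. Mech.}, P07037, 2009. arXiv:0903.1023.

\bibitem{dubedat}
J.~Dub\'edat.
Euler integrals for commuting SLEs.
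\emph{J. Stat. Phys.}, 123:1183--1218, 2006. arXiv:math/0507276.

\bibitem{fomin}
S.~Fomin.
Loop-erased walks and total positivity.
\emph{Trans. Amer. Math. Soc.}, 353:3563--3583, 2001.

\bibitem{KKP}
A.~Karrila, K.~Kyt\"ol\"a, and E.~Peltola.
Boundary correlations in planar LERW and UST.
\emph{Comm. Math. Phys.}, 376:2065--2145, 2020.

\bibitem{kozdron}
M.~J. Kozdron.
The scaling limit of Fomin's identity for two paths in the plane.
\emph{C. R. Math. Rep. Acad. Sci. Canada}, 29:65--80, 2007. arXiv:math/0703615.

\bibitem{ising}
M.~J. Kozdron.
Using the Schramm-Loewner evolution to explain certain non-local observables in the 2d
critical Ising model.
\emph{J. Phys. A}, 42:265003, 2009. arXiv:0905.2430.

\bibitem{KL}
M.~J. Kozdron and G.~F. Lawler.
Estimates of random walk exit probabilities and application to loop-erased random walk.
\emph{Electron. J. Probab.}, 10:1442--1467, 2005.

\bibitem{config}
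M.~J. Kozdron and G.~F. Lawler.
The configurational measure on mutually avoiding SLE paths.
In \emph{Universality and Renormalization}, Fields Inst. Commun. 50, pages 199--224.
Amer. Math. Soc., 2007. Numbering as in arXiv:math/0605159.

\bibitem{restriction}
G.~F. Lawler, O.~Schramm, and W.~Werner.
Conformal restriction: the chordal case.
\emph{J. Amer. Math. Soc.}, 16:917--955, 2003.

\bibitem{LSWlerw}
G.~F. Lawler, O.~Schramm, and W.~Werner.
Conformal invariance of planar loop-erased random walks and uniform spanning trees.
\emph{Ann. Probab.}, 32:939--995, 2004.

\bibitem{RS}
S.~Rohde and O.~Schramm.
Basic properties of SLE.
\emph{Ann. of Math.}, 161:883--924, 2005.

\bibitem{schramm}
O.~Schramm.
Scaling limits of loop-erased random walks and uniform spanning trees.
\emph{Israel J. Math.}, 118:221--288, 2000.

\bibitem{virag}
B.~Vir\'ag.
Brownian beads.
\emph{Probab. Theory Related Fields}, 127:367--387, 2003.

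\bibitem{wu}
H.~Wu.
Hypergeometric SLE: conformal Markov characterization and applications.
\emph{Comm. Math. Phys.}, 374:433--484, 2020. Numbering as in arXiv:1703.02022.

\end{thebibliography}

\end{document}
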